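\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bv}{\mathbf v}

\title[Crepant resolutions of wild cyclic quotients]
{Crepant Resolutions of Wild Linear Cyclic Quotient Singularities}
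\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(k\) be an algebraically closed field of characteristic \(p>0\). We classify the linear actions of cyclic \(p\)-groups of any order whose quotient admits a crepant resolution. Pseudo-reflections are allowed, and the resolution need only be proper and may be an algebraic space. Up to trivial summands, a generator has Jordan type \(V_2\), \(V_2^{\oplus p}\), or \(V_3\) with \(p\le3\), and the resolution is then unique and projective. This extends the classification of Fan and Li, who treated projective resolutions for groups of order \(p\). For a group with a central cyclic Sylow \(p\)-subgroup, in particular for any cyclic group, we reduce the existence problem completely to the tame case. As an application, we prove Fan's conjecture that the Euler characteristic of a crepant resolution counts indecomposable modules.
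\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field \(k\) of characteristic \(p>0\), a finite-dimensional \(k\)-vector space \(V\), and a finite subgroup \(G\subset\GL(V)\). Put
\[
  X:=V/G.
\]
Write \(V_d\) for the unipotent Jordan block of size \(d\). Under a cyclic \(p\)-subgroup \(P\subset G\), the space \(V\) decomposes as
\[
  V\simeq\bigoplus_{i=1}^s V_{d_i},\qquad 1\le d_i\le |P|.
\]
When \(|P|=p\), the basic invariant of this decomposition is
\[
  D_V:=\sum_{i=1}^s\binom{d_i}{2}.
\]

Suppose first that \(G=P\) has order \(p\) and no pseudo-reflections. Yasuda proved that \(X\) is canonical if and only if \(D_V\ge p\) \cite[Corollary~1.4]{Yas19}, and that a crepant resolution forces \(D_V=p\) \cite[Corollary~6.21]{Yas14}. Fan and Li then showed that a \emph{projective} crepant resolution exists exactly when the nontrivial part of \(V\) is \(V_2^{\oplus p}\), or is \(V_3\) with \(p=3\) \cite[Corollary~1.3]{FL26}. Projectivity is a real restriction in general: some complex cyclic quotients have a proper crepant resolution but no projective one \cite{Bur26}. For groups of order \(p^n\), Tanno and Yasuda studied stringy motives and discrepancies \cite{TY20,Tan21}, and Yasuda asked for a necessary condition for a crepant resolution to exist \cite[Problem~4.4]{Yas21}.

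Our first result gives a necessary and sufficient condition for all cyclic \(p\)-groups. In this paper, a resolution is a proper birational morphism from a smooth algebraic space, and pseudo-reflections are allowed unless we exclude them.

\begin{theorem}\label{thm:main}
Let \(P\subset\GL(V)\) be a nontrivial cyclic \(p\)-group. Then \(V/P\) admits a crepant resolution if and only if, up to trivial summands, one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
  \item \(V\simeq V_2\);
  \item \(V\simeq V_2^{\oplus p}\);
  \item \(p=3\) and \(V\simeq V_3\);
  \item \(p=2\) and \(V\simeq V_3\).
\end{enumerate}
In each case the crepant resolution is projective, and it is unique up to isomorphism over \(V/P\).
\end{theorem}

The quotient in (i) is smooth. The resolutions in (ii) and (iii) are those of \cite[Theorem~1.1]{FL26} and \cite[Example~6.23]{Yas14}. In (iv) the group has order \(4\), and it contains a pseudo-reflection. Thus a cyclic group of order \(p^n\ge p^2\) without pseudo-reflections never admits a crepant resolution.

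The second result adds a part of order prime to \(p\). Its second assertion applies to every cyclic group of order divisible by \(p\).

\begin{theorem}\label{thm:tame-factor}
Let \(G=H\rtimes P\), where \(P\ne1\) is a cyclic \(p\)-group and \(p\nmid|H|\).
\begin{enumerate}[label=\textup{(\alph*)}]
  \item If \(V/G\) admits a crepant resolution, then the action of \(P\) is one of \textup{(i)--(iv)}.
  \item Assume that \(G=H\times P\) and that \(P\) is not of type \textup{(i)}. Write \(V=V^H\oplus V'\) as an \(H\)-module. Then \(V/G\) admits a crepant resolution if and only if \(P\) is of type \textup{(ii)}, \textup{(iii)} or \textup{(iv)}, \(P\) acts trivially on \(V'\), and \(V'/H\) admits a crepant resolution.
\end{enumerate}
\end{theorem}

If \(G=H\times P\) with \(P\) of type (i), then \(V/P\) is an affine space with a linear action of \(H\), so \(X\) is itself a tame quotient. Hence for these groups only the tame existence problem remains, and we do not address it. We also do not classify quotients with a noncentral or noncyclic Sylow subgroup; Remark~\ref{rem:sharp} shows that new examples occur there.

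Finally, we compute Euler characteristics. Let \(\ell(G)\) be the number of simple \(kG\)-modules, and let \(\Ind_k(G)\) be the set of indecomposable \(kG\)-modules, both up to isomorphism.

\begin{theorem}\label{thm:euler}
Assume that \(G\) has no pseudo-reflections and has a Sylow \(p\)-subgroup \(P\) of order \(p\). If a variety \(Y\) is a crepant resolution of \(V/G\), then \(D_V\ge p\) and
\[
  \chi(Y)=\ell(G)+\frac{p-1}{D_V-p+1}\,\ell\bigl(N_G(P)\bigr).
\]
\end{theorem}

This was known for \(G=C_p\) \cite{Yas14}, for subgroups of \(\SL(V)\) with an abelian normal \(p\)-complement \cite{Fan24}, and for \(G=C_p\rtimes C_m\) \cite{TaY26}. Together, Theorems~\ref{thm:main} and~\ref{thm:euler} prove \cite[Conjecture~1.3]{Fan24}.

\begin{corollary}[Fan's conjecture]\label{cor:fan}
Let \(G\subset\SL(V)\) be a finite group without pseudo-reflections such that \(\Ind_k(G)\) is finite, and let \(P\) be a Sylow \(p\)-subgroup. If \(V/P\) admits a crepant resolution and a variety \(Y\) is a crepant resolution of \(V/G\), then
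\[
  \chi(Y)=\#\Ind_k(G).
\]
\end{corollary}

Our obstruction comes from purity of the branch locus. On a resolution, a wildly ramified arc must meet a wildly ramified divisor, so invariant functions vanish at least as much on the arc as on that divisor. We bound the crepant divisors from below and exhibit arcs that violate the bound. The argument combines two ideas from characteristic zero: the relation between coverings and crepant divisors used by Verbitsky and Yamagishi \cite{Ver00,Yam16}, and Nash's comparison of arcs with exceptional divisors \cite{Nas95}.

Section~\ref{sec:setup} fixes conventions and proves the obstruction. Sections~\ref{sec:order-p} and~\ref{sec:order-p2} treat Sylow subgroups of order \(p\) and \(p^2\). Theorems~\ref{thm:main} and~\ref{thm:tame-factor} are proved in Section~\ref{sec:classification}, and the results on Euler characteristics in Section~\ref{sec:euler}.

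\section{The basic obstruction and conventions}\label{sec:setup}

Put \(N=\dim V\). The image of \(0\in V\) in a quotient is called the origin. Given a cyclic \(p\)-group \(P=\langle\sigma\rangle\), we write \(\delta=\sigma-1\). A \emph{Jordan basis} of \(V^*\) is a basis of the form
\[
  u_{i,r}=\delta^ru_{i,0},\qquad 0\le r<d_i,\qquad \delta^{d_i}u_{i,0}=0.
\]
If \(h\) has order prime to \(p\) and commutes with \(\sigma\), there is a Jordan basis of eigenvectors of \(h\). We write \(\ord\) for the valuation on the algebraic closure of \(k((t))\) with \(\ord t=1\), and \(\chi\) for the Euler characteristic of \'etale cohomology with compact supports.

The variety \(X\) is normal and \(\Q\)-factorial. A divisorial valuation \(\nu\) over \(X\) is normalized by \(\nu(k(X)^\times)=\Z\), and \(A_X(\nu)\) denotes its log discrepancy. We call \(\nu\) \emph{crepant} if \(A_X(\nu)=1\). Let \(Y\) be a crepant resolution of an open subset \(X^\circ\subset X\). Then \(X^\circ\) is canonical, and the crepant valuations centered on \(X^\circ\) are exactly those of the prime divisors of \(Y\). As usual, local statements about \(Y\) are checked on \'etale charts.

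We always extend \(\nu\) to a \(\Q\)-valued valuation of \(k(V)\). For a \(G\)-stable subspace \(\Lambda\subset V^*\), the number
\[
  \nu(\Lambda):=\min\{\nu(u):u\in\Lambda\}
\]
does not depend on the extension.

\begin{lemma}\label{lem:local}
Let \(G=H\rtimes P\) be as in Theorem~\ref{thm:tame-factor}. If \(V/G\) admits a crepant resolution, then for every subgroup \(Q\subset P\), some neighborhood of the origin in \(V/Q\) admits one.
\end{lemma}

\begin{proof}
Let \(B\supset Q\) be the stabilizer of a general point \(v\in V^Q\). It fixes \(V^Q\) pointwise. The group \(Q\) normalizes \(B\cap H\), so it preserves the sum of the nontrivial isotypic components of \(V\) under \(B\cap H\). This sum has no nonzero \(Q\)-fixed vector, so it is zero. Thus \(B\cap H=1\), and \(B=\langle g\rangle\) is a cyclic \(p\)-group. Write \(Q=\langle g^{p^a}\rangle\). Then \(\ker(g-1)=\ker(g-1)^{p^a}\), which forces \(a=0\) or \(g=1\). Hence \(B=Q\).

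It follows that \(V/Q\to V/G\) is \'etale at the image of \(v\). Pull back the resolution and translate by \(-v\).
\end{proof}

Let \(\nu\) be a divisorial valuation over \(X\), with inertia group \(I\subset G\), and put \(K=k(V)^I\). The extension \(K/k(X)\) is unramified at \(\nu\). Hence \(\nu(K^\times)=\Z\). Every character of \(I\) has order prime to \(p\). So the value of an eigenvector of \(I\) has denominator prime to \(p\), and its class modulo \(\Z\) depends only on the character.

Choose \'etale coordinates \(z_1,\dots,z_N\in k(X)\) at the generic point of the divisor of \(\nu\), with \(\nu(z_1)=1\). Expand a differential form \(\omega\) of \(k(V)\) in wedge products of
\[
  dz_1/z_1,\ dz_2,\ \dots,\ dz_N,
\]
and let \(\nu(\omega)\) be the least value of a coefficient. Then \(\nu(\omega\wedge\omega')\ge\nu(\omega)+\nu(\omega')\).

\begin{lemma}\label{lem:forms}
\begin{enumerate}[label=\textup{(\alph*)}]
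\item If \(c\in k(V)\) is an eigenvector of \(I\), then \(\nu(dc)\ge\nu(c)\).
\item If \(B\subset G\) is a subgroup and \(\Omega\) generates the canonical sheaf of \(V/B\), then \(A_X(\nu)\ge\nu(\Omega)\).
\end{enumerate}
\end{lemma}

\begin{proof}
The \(z_i\) are also \'etale coordinates for the valuation ring of \(K\), so (a) holds for \(c\in K\). In general \(c^m\in K\) for some \(m\) prime to \(p\), and \(m\,dc/c=d(c^m)/c^m\).

For (b), let \(\eta\) generate \(\cO(mK_X)\) near the center of \(\nu\). By definition, \(\nu(\eta)=mA_X(\nu)\). The pullback of \(\eta\) to \(V/B\) is regular in codimension one, so it is a regular multiple of \(\Omega^{\otimes m}\).
\end{proof}

From now until the end of Section~\ref{sec:order-p2}, we assume that
\[
  G=P\times H,\qquad P=\langle\sigma\rangle\ne1\ \text{a cyclic \(p\)-group},\qquad p\nmid|H|.
\]
We call \(\nu\) \emph{\(P\)-ramified} if its inertia group \(I\) contains \(P\). Since tame inertia is cyclic, this means that \(I=P\times\langle h\rangle\) for some \(h\in H\).

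\begin{proposition}[arc obstruction]\label{prop:arc}
Assume that a neighborhood of the origin in \(X\) admits a crepant resolution. Let \(L/k((t))\) be a Galois extension with group \(J\), where \(P\subset J\subset G\). Let \(\xi\colon V^*\to L\) be a \(J\)-equivariant \(k\)-linear map whose values have positive order. If \(\Lambda\subset V^*\) is \(G\)-stable and \(\xi(\Lambda)\ne0\), then there is a \(P\)-ramified crepant valuation \(\nu\) with
\[
  \nu(\Lambda)\le\ord\xi(\Lambda):=\min\{\ord\xi(u):u\in\Lambda\}.
\]
\end{proposition}

\begin{proof}
Let \(f\colon Y\to X^\circ\) be the resolution. Choose a dense open \(U\subset X^\circ\) over which \(f\) is an isomorphism and \(V\to X\) is \'etale. By Galois descent, the equivariant maps \(V^*\to L\) form a \(k((t))\)-structure on \(V(L)\). Every \(t\)-adic neighborhood of \(\xi\) among them is therefore Zariski dense. After a small perturbation, which does not change \(\ord\xi(\Lambda)\), we may assume that the point \(\xi\in V(L)\) lies over \(U\).

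The map \(\xi\) sends \(k[V]^G\) to \(k[[t]]\), and defines an arc on \(X\) through the origin. By properness the arc lifts to \(Y\), and then to an affine \'etale chart \(Y_0\to Y\). Let \(y\in Y_0\) be its closed point.

Put \(G'=\langle\sigma^p\rangle\times H\). The degree \(p\) cover \(V/G'\to X\) is nontrivial at the generic point of the arc, because \(J\not\subset G'\). Hence the normalization of \(Y_0\) in this cover is not \'etale over \(y\). By Zariski--Nagata purity \cite[X.3.1]{SGA1}, it is ramified along a prime divisor through \(y\). The corresponding valuation \(\nu\) of \(k(X)\) is crepant. Its inertia group is not contained in \(G'\), so it contains \(P\).

Let \(z\) be a local equation of this divisor at \(y\). Each nonzero \(e\in k[V]^G\) is divisible by \(z^{\nu(e)}\), and \(z\) has order at least one on the arc. Therefore
\[
  \ord\xi(e)\ge\nu(e).
\]
For \(u\in\Lambda\), write \(\prod_{g\in G}(T-gu)=\sum_ne_nT^{|G|-n}\). Then \(\ord\xi(e_n)\ge\nu(e_n)\ge n\nu(\Lambda)\). So the root \(\xi(u)\) has order at least \(\nu(\Lambda)\).
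\end{proof}

\section{Sylow subgroups of order \texorpdfstring{\(p\)}{p}}\label{sec:order-p}

In this section \(|P|=p\).

\subsection{The ramified crepant valuations}

The estimate \eqref{eq:estimate} below is a version for valuations of the shift-number computations in \cite{Yas14,Fan24}.

\begin{proposition}\label{prop:order-p-bound}
Assume that \(D_V\ge p\), and let \(\nu\) be a \(P\)-ramified crepant valuation over \(X\). Then \(D_V=p\). If \(P\) is of type \textup{(iii)}, then \(\nu(\delta V^*)\ge2/3\). Otherwise,
\[
  \nu(\delta^rV^*)\ge r\qquad\text{for all }r\ge0.
\]
\end{proposition}

\begin{proof}
Let \(I=P\times\langle h\rangle\) be the inertia group and put \(K=k(V)^I\). Write \(k(V)^{\langle h\rangle}=K(\theta)\), with
\[
  \sigma\theta=\theta+1,\qquad\theta^p-\theta=\varphi\in K.
\]
Since this extension is ramified, \(j:=-\nu(\varphi)\) is positive for every choice of \(\theta\). Choose \(\theta\) with \(j\) minimal. Then either \(p\nmid j\), or \(p\mid j\) and the residue of \(z_1^j\varphi\) is not a \(p\)-th power. The extension \(k(V)^P/K\) has degree prime to \(p\). So in both cases
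\begin{equation}\label{eq:orthogonal}
  \nu\Bigl(\sum_{l<p}c_l\binom{\theta}{l}\Bigr)
  =\min_l\Bigl(\nu(c_l)-\frac{lj}{p}\Bigr)
  \qquad(c_l\in k(V)^P).
\end{equation}

Take a Jordan basis of eigenvectors of \(h\). Since \(\delta\binom{\theta}{l}=\binom{\theta}{l-1}\), we can write
\begin{equation}\label{eq:untwist}
  u_{i,r}=\sum_{l\ge0}c_{i,r+l}\binom{\theta}{l},
  \qquad c_{i,r}\in k(V)^P,\qquad c_{i,r}=0\ \text{ for }r\ge d_i.
\end{equation}
For fixed \(i\), the nonzero \(c_{i,r}\) are eigenvectors of \(I\) with the same character. Their values thus lie in \(a_i+\Z\), where \(a_i\in[0,1)\) has denominator prime to \(p\). From \(\nu(u_{i,0})\ge0\) and \eqref{eq:orthogonal} we get
\[
  \nu(c_{i,r})\ge m_{i,r}:=\frac{rj}{p}+\Bigl\{a_i-\frac{rj}{p}\Bigr\},
\]
where braces denote the fractional part. Put \(q=\lfloor j/p\rfloor\). The difference \(m_{i,r+1}-m_{i,r}\) is an integer greater than \(j/p-1\), so it is at least \(q\).

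Let \(T\) be the shift \((Tc)_{i,r}=c_{i,r+1}\), so that \(T^p=0\). Equation \eqref{eq:untwist} reads \(u=U(\theta)c\) with \(U(\theta)=\sum_{l<p}\binom{\theta}{l}T^l\). This matrix is unipotent, and
\[
  U(\theta)^{-1}U'(\theta)=\sum_{l=1}^{p-1}(-1)^{l-1}T^l/l,
\]
as one checks in \(\Z_{(p)}[\theta,T]/(T^p)\). Consequently
\[
  \Omega:=\bigwedge_{i,r}du_{i,r}=\bigwedge_{i,r}(dc_{i,r}+b_{i,r}\,d\theta),
\]
where \(b_{i,r}\) is an \(\F_p\)-linear combination of the \(c_{i,l}\) with \(l>r\). We have
\[
  \nu(dc_{i,r})\ge m_{i,r},\qquad
  \nu(b_{i,r})\ge m_{i,r}+q,\qquad
  \nu(d\theta)=\nu(d\varphi)\ge-j.
\]
Each nonzero term in the expansion of \(\Omega\) contains \(d\theta\) at most once. Lemma~\ref{lem:forms} therefore gives
\begin{equation}\label{eq:estimate}
  1=A_X(\nu)\ge\sum_{i,r}m_{i,r}+q-j
  =(D_V-p)\frac jp+q+\varepsilon,
  \qquad
  \varepsilon:=\sum_{i,r}\Bigl\{a_i-\frac{rj}{p}\Bigr\}.
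\end{equation}

If \(p\mid j\), then \eqref{eq:estimate} forces \(D_V=p\), \(j=p\), and \(a_i=0\) for all \(i\).

Suppose that \(p\nmid j\). For fixed \(i\), the \(d_i\) fractional parts in \(\varepsilon\) are distinct and congruent modulo \(1/p\). Their sum is at least \(\binom{d_i}{2}/p\), with equality only if they are \(0,1/p,\dots,(d_i-1)/p\) in some order. Hence \(\varepsilon\ge D_V/p\ge1\). Now \eqref{eq:estimate} forces \(D_V=p\), \(j<p\), and equality for every \(i\). Thus \(a_i=0\), and multiplication by \(-j\) permutes \(\{0,\dots,d_i-1\}\subset\F_p\). Summing over this set gives
\[
  (j+1)\binom{d_i}{2}\equiv0\pmod p.
\]
If \(2\le d_i<p\) for some \(i\), then \(j=p-1\). Otherwise \(\binom p2\le D_V=p\), so \(p\le3\). Then again \(j=p-1\), unless \(P\) is of type (iii) and \(j=1\).

For \(j\in\{p-1,p\}\) we have \(m_{i,r}=r\) for \(r<p\), and \eqref{eq:untwist} gives \(\nu(u_{i,r})\ge r\). In type (iii) with \(j=1\), the block \(V_3\) has \(m_{i,1}=m_{i,2}=1\). Then \(\nu(u_{i,1})\ge2/3\) and \(\nu(u_{i,2})\ge1\).
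\end{proof}

\subsection{The obstruction for \texorpdfstring{\(C_p\)}{Cp}}

\begin{proposition}\label{prop:order-p}
If \(|P|=p\) and a neighborhood of the origin in \(V/P\) admits a crepant resolution, then \(P\) is of type \textup{(i)}, \textup{(ii)} or \textup{(iii)}.
\end{proposition}

\begin{proof}
If \(D_V=1\), we are in type (i). Otherwise \(P\) has no pseudo-reflections. Translations by \(V^P\) act transitively on the singular locus of \(V/P\), so \(V/P\) is canonical everywhere. By \cite[Corollary~1.4]{Yas19}, \(D_V\ge p\).

Let \(u_0,\dots,u_{d-1}\) be a largest block of a Jordan basis. Take \(L=k((t))(\theta)\) with \(\theta^p-\theta=t^{-1}\) and \(\sigma\theta=\theta+1\). Define
\[
  \xi(u_r)=t\binom{\theta}{d-1-r},
\]
and let \(\xi\) vanish on the other blocks. This map is equivariant. Its values have positive order, since \(\ord\theta=-1/p\) and \(d\le p\). Proposition~\ref{prop:arc} yields a \(P\)-ramified crepant valuation with \(\nu(\delta^{d-1}V^*)\le1\). By Proposition~\ref{prop:order-p-bound}, \(D_V=p\), and either \(P\) is of type (iii) or \(d=2\). The latter is type (ii).
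\end{proof}

\section{Sylow subgroups of order \texorpdfstring{\(p^2\)}{p2}}\label{sec:order-p2}

We first resolve the quotient by the subgroup of order \(p\). The remaining action of \(C_p\) is not linear, so we need a criterion for arbitrary actions.

\subsection{A criterion for nonlinear actions}

\begin{lemma}\label{lem:nonlinear}
Let \(C=\langle\sigma\rangle\) have order \(p\) and act on a smooth quasi-projective variety \(M\). Assume that the fixed locus has codimension at least \(3\), and that \(\delta^{p-1}\ne0\) on \(\fm_x/\fm_x^2\) at every closed fixed point \(x\). Then every divisorial valuation \(\nu\) over \(M/C\) with inertia group \(C\) satisfies \(A_{M/C}(\nu)>1\).
\end{lemma}

\begin{proof}
Let \(\mu\) be the normalized valuation of \(k(M)\) above \(\nu\), and let \(e\in\{1,p\}\) be the ramification index. We have \(\cO_\mu=\cO_\nu[s]\), where \(s\) is a uniformizer if \(e=p\), and lifts a generator of the residue extension if \(e=1\). Put \(i=\mu(\delta s)\ge1\). Then \(\mu(\delta b)\ge i\) for all \(b\in\cO_\mu\), and the different has value \((p-1)i\).

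Set \(j=i\) if \(e=1\), and \(j=i-1\) if \(e=p\). In the second case \(\sigma s/s\) has residue \(1\), so \(j\ge1\) in both cases. Write an element as a unit times a power of a uniformizer, taking the uniformizer in \(\cO_\nu\) if \(e=1\). This gives
\[
  \mu(\delta b)\ge\mu(b)+j\qquad(b\in\cO_\mu).
\]
Since \(M\to M/C\) is \'etale in codimension one, the ramification formula is
\[
  A_M(\mu)-1=e\bigl(A_{M/C}(\nu)-1\bigr)+(p-1)i.
\]
Equivalently, \(eA_{M/C}(\nu)=A_M(\mu)-(p-1)j\).

The center \(Z\) of \(\mu\) lies in the fixed locus, so it has codimension \(\kappa\ge3\). Choose a smooth closed point \(x\in Z\), and \(u\in\fm_x\) with \(\delta^{p-1}u\notin\fm_x^2\). The functions \(\delta u,\dots,\delta^{p-1}u\) vanish on \(Z\) and are linearly independent modulo \(\fm_x^2\). Hence \(\kappa\ge p-1\), and they extend to \(\kappa\) local equations of \(Z\). The log discrepancy \(A_M(\mu)\) is at least the sum of the values of these equations, so
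\[
  A_M(\mu)\ge\sum_{r=1}^{p-1}\bigl(i+(r-1)j\bigr)+\kappa-p+1.
\]
It follows that
\[
  eA_{M/C}(\nu)\ge(p-1)(i-j)+\Delta,
  \qquad
  \Delta:=\binom{p-1}{2}+\kappa-p+1.
\]
For \(p\le3\) we have \(\Delta=\kappa-1\ge2\), and for \(p\ge5\) we have \(\Delta\ge6\). As \((p-1)(i-j)=e-1\), we obtain \(eA_{M/C}(\nu)\ge e+1\).
\end{proof}

\subsection{The obstruction for \texorpdfstring{\(C_{p^2}\)}{Cp2}}

\begin{proposition}\label{prop:order-p2}
Let \(|P|=p^2\), and assume that \(Q=\langle\sigma^p\rangle\) is of type \textup{(i)} or \textup{(ii)}. If a neighborhood of the origin in \(V/P\) admits a crepant resolution, then \(P\) is of type \textup{(iv)}.
\end{proposition}

\begin{proof}
Since \(\sigma^p-1=\delta^p\), the hypothesis says that \(\delta^{2p}=0\) and that \(\delta^p\) has rank \(c\in\{1,p\}\). Let \(\widetilde V\) be the blowup of \(V\) along \(V^Q\). The inverse image of \(V^Q\) is the divisor
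\[
  E=V^Q\times\mathbb P(V/V^Q).
\]
Put \(M=\widetilde V/Q\). Then \(M\to V/Q\) is a projective crepant resolution. For \(c=1\) it is the identity of an affine space, and for \(c=p\) this is \cite[Theorem~1.1]{FL26}. Suppose that \(P\) is not of type (iv). We verify the hypotheses of Lemma~\ref{lem:nonlinear} for the action of \(C=P/Q\) on \(M\).

The only subgroup of \(P\) that surjects onto \(C\) is \(P\). So the fixed locus of \(C\) is the image of
\[
  \widetilde V^P=V^P\times\mathbb P\bigl((V/V^Q)^P\bigr)\subset E.
\]
Let \(b\ge1\) be the number of blocks with \(d_i>p\). Then \(\dim(V/V^Q)^P=b\), and the fixed locus has codimension
\[
  \sum_i(d_i-1)-(b-1)
  =c+1+b(p-2)+\sum_{d_i\le p}(d_i-1).
\]
This is at least \(3\) unless \(p=2\), \(c=1\), and all blocks of size at most \(2\) are trivial. That exception is type (iv).

Let \(x\in M\) be a fixed point, and let \((v,[e])\in\widetilde V^P\) lie above it. The vector \(e\) is a nonzero functional on \(\delta^pV^*\) that kills \(\delta^{p+1}V^*\). Choose \(u_0\in V^*\) with \(e(\delta^pu_0)\ne0\), and set
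\[
  u_r=\delta^ru_0,\qquad
  c_r=\frac{u_{p+r}}{u_p},\qquad
  z_r=u_r-c_ru_0\qquad(r\ge1).
\]
The functions \(c_r\) and \(z_r\) are \(Q\)-invariant, and are regular and zero at \((v,[e])\). Thus they lie in \(\fm_x\). From
\[
  \sigma c_r=\frac{c_r+c_{r+1}}{1+c_1},\qquad u_0+u_1=z_1+(1+c_1)u_0
\]
we obtain
\[
  \delta z_r=z_{r+1}-\sigma(c_r)z_1\equiv z_{r+1}\pmod{\fm_x^2}.
\]
Hence \(\delta^{p-1}z_1\equiv z_p=u_p\). The function \(u_p\) is a local equation of the smooth divisor \(E\) on \(\widetilde V\), so it is not in \(\fm_x^2\). The lemma applies.

Both \(M\to M/C\) and \(V/Q\to V/P\) are \'etale in codimension one. Therefore \(M/C\to V/P\) is crepant. By the lemma, there is no \(P\)-ramified crepant valuation over \(V/P\).

On the other hand, \(k((t))\) has a cyclic extension \(L\) of degree \(p^2\), by Artin--Schreier--Witt theory. Take a nonzero equivariant map \(V^*\to L\) and multiply it by a large power of \(t\). Proposition~\ref{prop:arc}, with \(\Lambda=V^*\), then produces such a valuation. This is a contradiction.
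\end{proof}

\subsection{The block \texorpdfstring{\(V_3\)}{V3} in characteristic two}

Let \(p=2\), and let \(u_0,u_1,u_2\) be a Jordan basis of \(V_3^*\). Put
\[
  x=u_2,\qquad y=u_1,\qquad n=u_0^2+u_0u_2,\qquad b=y^2+xy.
\]
Then \(k[V_3]^{\langle\sigma^2\rangle}=k[x,y,n]\), with \(\sigma y=y+x\) and \(\sigma n=n+b\). The functions \(x\), \(b\), and
\[
  w=xn+by,\qquad v=n^2+bn
\]
are \(P\)-invariant and satisfy
\begin{equation}\label{eq:hypersurface}
  w^2+xbw+x^2v+b^3=0.
\end{equation}

\begin{proposition}\label{prop:C4}
The quotient \(V_3/C_4\) is the hypersurface \eqref{eq:hypersurface}, and its blowup along \((x,b,w)\) is a projective crepant resolution.
\end{proposition}

\begin{proof}
The hypersurface is irreducible and is singular only along the line \(x=b=w=0\), so it is normal. The ring \(k[x,y,n]\) is integral over \(k[x,b,w,v]\). The degree is at most two, because \(n=(w+by)/x\). Hence \(k[x,b,w,v]\) is the invariant ring.

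The \(x\)-chart and the \(b\)-chart cover the blowup. Their equations are
\begin{align}
  \gamma^2+x\beta\gamma+v+x\beta^3&=0 &&(b=x\beta,\ w=x\gamma),\notag\\
  \gamma^2+b\alpha\gamma+\alpha^2v+b&=0 &&(x=b\alpha,\ w=b\gamma).\label{eq:b-chart}
\end{align}
The first chart is an affine space. The second is smooth, since the partial derivatives in \(v\) and \(b\) are \(\alpha^2\) and \(1+\alpha\gamma\). The center has codimension three in \(\mathbb A^4\), and the hypersurface has multiplicity two along it. By adjunction, the blowup is crepant.
\end{proof}

\begin{lemma}\label{lem:C4-bound}
Let \(G=P\times H\) with \(P\) of type \textup{(iv)}. Every \(P\)-ramified crepant valuation \(\nu\) over \(X\) satisfies \(\nu(\delta V^*)\ge1/2\).
\end{lemma}

\begin{proof}
Let \(I=P\times\langle h\rangle\) be the inertia group, and take a Jordan basis of eigenvectors of \(h\). If \(h\) acts on \(V_3^*\) by \(\lambda\), then it acts on \(x,b,w,v\) by \(\lambda,\lambda^2,\lambda^3,\lambda^4\). The element \(\theta=y/x\) generates a ramified quadratic extension of \(k(V)^I\), and \(\theta^2+\theta=b/x^2\). Hence \(\nu(b/x^2)\le-1\).

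If \(\nu(b)\ge\nu(x)\), this gives \(\nu(b)\ge\nu(x)\ge1\). Then \(y^2+xy=b\) gives \(\nu(y)\ge1/2\), as required.

Suppose instead that \(\nu(b)<\nu(x)\). We use the chart \eqref{eq:b-chart}, in which \(\nu(\alpha)>0\). Also \(\nu(b)>0\), because \(\nu\) is centered on the fixed locus of \(P\). The equation then gives \(\nu(\gamma)>0\). So \(\alpha,\gamma,v\) and the coordinates of the trivial blocks are \'etale coordinates at the center of \(\nu\) on the crepant resolution of \(V/P\). They are eigenvectors of \(I\), and Lemma~\ref{lem:forms} with \(B=P\) gives
\[
  1\ge\nu(\alpha)+\nu(\gamma)+\nu(v).
\]
The product \(\alpha\gamma\) is \(I\)-invariant, so its value is a positive integer. Thus \(\nu(\alpha\gamma)=1\) and \(\nu(v)=0\). Since \(\alpha^4v\) is \(I\)-invariant, \(4\nu(\alpha)\in\Z\). But \(\nu(\alpha)\) has odd denominator, so it is an integer. This contradicts \(0<\nu(\alpha)<1\).
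\end{proof}

\section{The quotients admitting crepant resolutions}\label{sec:classification}

\subsection{Uniqueness}

\begin{lemma}\label{lem:lift}
Let \(\Ga\) act on a normal affine \(\Q\)-Gorenstein variety \(Z\), and let \(Y\) be a crepant resolution of a nonempty open subset \(Z^\circ\subset Z\). Then the action of the formal group of \(\Ga\) lifts to \(Y\).
\end{lemma}

\begin{proof}
Write the action on \(k[Z]\) as \(g\mapsto\sum_mD_m(g)\lambda^m\). It extends to a homomorphism \(k(Z)\to k(Z)[[\lambda]]\), and extends uniquely along \'etale maps. Since \(Y\) is normal, it suffices to show that the \(D_m\) preserve \(\cO_\nu\) for each prime divisor \(\nu\) of \(Y\). This is clear if \(\nu\) is not exceptional.

Let \(\nu\) be exceptional. For all but finitely many \(\lambda\in k\), its translate by \(\lambda\) is an exceptional crepant valuation centered on \(Z^\circ\). There are only finitely many such valuations, so the stabilizer of \(\nu\) in \(k\) is infinite. For \(g\in k[Z]\), the polynomial \(\sum_mD_m(g)\lambda^m\) thus has value \(\nu(g)\) at infinitely many \(\lambda\). By the Vandermonde determinant, \(\nu(D_mg)\ge\nu(g)\) for all \(m\). So \(g\) is sent into \(g(1+\lambda\cO_\nu[[\lambda]])\). Taking ratios shows that \(\cO_\nu\) is sent into \(\cO_\nu[[\lambda]]\).
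\end{proof}

\begin{proposition}\label{prop:unique}
In types \textup{(i)--(iv)}, the quotient \(X=V/P\) has a projective crepant resolution \(W\), and every crepant resolution \(Y\) is isomorphic to \(W\) over \(X\).
\end{proposition}

\begin{proof}
In type (i), take \(W=X\). In the other types, use \cite[Theorem~1.1]{FL26}, \cite[Example~6.23]{Yas14} and Proposition~\ref{prop:C4}, multiplied by an affine space. In type (ii), \(W\) is the quotient by \(P\) of the blowup of \(V\) along \(V^P\).

A crepant birational morphism between smooth spaces is \'etale, and it is an isomorphism if it is proper. Let \(\Gamma\subset W\times_XY\) be the closure of the graph of \(W\dashrightarrow Y\). It suffices to show that \(\Gamma\to Y\) is an isomorphism. This is clear in type (i).

Suppose that it is not an isomorphism. Let \(\Sigma\subset\Gamma\) be defined by the zeroth Fitting ideal of \(\Omega_{\Gamma/Y}\). By Zariski's main theorem, \(\Sigma\) is nonempty, and its support is the union of the positive-dimensional fibers of \(\Gamma\to Y\). Let \(B\subset W\) and \(B_X\subset X\) be its scheme-theoretic images. The map \(W\dashrightarrow Y\) is \'etale wherever it is defined, so \(B\) lies in its indeterminacy locus. Each fiber of \(\Gamma\to Y\) embeds in a fiber of \(W\to X\), so every fiber of \(B\to B_X\) has positive dimension. Therefore
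\begin{equation}\label{eq:dimB}
  \dim B\le N-2,\qquad\dim B_X\le N-3.
\end{equation}

Consider an action of \(\Ga\) on \(X\). By Lemma~\ref{lem:lift}, its formal group acts on \(W\) and \(Y\). The constructions above commute with flat base change, so the formal group preserves \(\Gamma\), \(\Sigma\), \(B\) and \(B_X\). The pullback of the ideal of \(B_X\) to \(\Ga\times B_X\) then vanishes on the completion along \(0\times B_X\), and hence on a dense open subset. So \(\Ga\) preserves the support of \(B_X\). The same holds for \(B\) whenever \(\Ga\) acts compatibly on \(W\).

In types (iii) and (iv), the translations by \(V^P\) have orbits of dimension \(N-2\) on \(X\). This contradicts \eqref{eq:dimB}. In type (ii), the group generated by these translations and by \(\SL_p\), acting on \(V_2\otimes k^p\), is generated by copies of \(\Ga\). It acts on \(W\), and is transitive on the exceptional divisor, which is the image of \(V^P\times\mathbb P^{p-1}\). Since \(B\) lies in this divisor, it is the whole divisor. This again contradicts \eqref{eq:dimB}.
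\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:tame-factor}\textup{(a)}]
By Proposition~\ref{prop:unique}, it remains to prove Theorem~\ref{thm:tame-factor}(a), which includes the case \(H=1\). By Lemma~\ref{lem:local}, for each subgroup \(Q\subset P\) the quotient \(V/Q\) has a crepant resolution near the origin. If \(|P|=p\), Proposition~\ref{prop:order-p} applies.

Let \(|P|\ge p^2\). On the subgroup of index \(p\) in a cyclic \(p\)-group, \(V_d\) splits into \(p\) blocks of sizes \(\lfloor d/p\rfloor\) or \(\lceil d/p\rceil\). If one has size three, the others are nontrivial. So no proper subgroup of \(P\) is of type (iii) or (iv). By Proposition~\ref{prop:order-p}, the subgroup of order \(p\) is of type (i) or (ii). By Proposition~\ref{prop:order-p2}, the subgroup of order \(p^2\) is of type (iv). It therefore equals \(P\).
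\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame-factor}\textup{(b)}]
If the conditions hold, then \(X=(V^H/P)\times(V'/H)\), and a product of crepant resolutions is a crepant resolution. Conversely, assume that \(X\) has a crepant resolution \(Y\). By (a), \(P\) is of type (ii), (iii) or (iv). By Proposition~\ref{prop:order-p-bound} and Lemma~\ref{lem:C4-bound}, every \(P\)-ramified crepant valuation satisfies
\begin{equation}\label{eq:bounds}
  \nu(\delta V^*)\ge1,\qquad\nu(\delta V^*)\ge\tfrac23,\qquad\nu(\delta V^*)\ge\tfrac12
\end{equation}
in these three types respectively.

Suppose that \(P\) acts nontrivially on \(V'\). Then some \(h\in H\) acts nontrivially on \(\delta V^*\). In a Jordan basis of eigenvectors of \(h\), there is a nontrivial block \((u_r)_r\) on which \(h\) acts by a root of unity \(\lambda\) of order \(m>1\). Let \(m_0\) be the order of \(h\). For any \(a\in\Q\) with denominator exactly \(m\), we can identify \(\Gal\bigl(k((t^{1/m_0}))/k((t))\bigr)\) with \(\langle h\rangle\) so that \(h(t^a)=\lambda t^a\).

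Let \(\theta^p-\theta=t^{-1}\) and \(\sigma\theta=\theta+1\). In types (ii) and (iii), put \(L_1=k((t))(\theta)\). In type (iv), put \(L_1=k((t))(\theta,\eta)\), where
\[
  \eta^2+\eta=t^{-2}\theta,\qquad\sigma\eta=\eta+\theta^2.
\]
This extension is cyclic of degree four, and \(\ord\eta=-5/4\). In every case \(L=L_1(t^{1/m_0})\) has Galois group \(P\times\langle h\rangle\). Define \(\xi\colon V^*\to L\) to be zero on the other blocks, and on the chosen block by the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c}
\text{type} & a & (\xi(u_r))_r & \ord\xi(\delta V^*)\\ \hline
\text{(ii)} & 1-\frac1m & t^a(\theta,1) & a<1\\
\text{(iii), }m=2 & \frac12 & t^a(\theta,1,0) & a<\frac23\\
\text{(iii), }m\ge4 & 1-\frac1m & t^a\bigl(\binom{\theta}{2},\theta,1\bigr) & a-\frac13<\frac23\\
\text{(iv)} & \frac32-\frac1{2m} & t^a(\eta,\theta^2,1) & a-1<\frac12
\end{array}
\]
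These maps are equivariant. Their values have positive order: as \(p\nmid m\), the number \(a\) exceeds \(1/p\), \(1/3\), \(2/3\) and \(5/4\) in the four rows respectively. Proposition~\ref{prop:arc} now contradicts \eqref{eq:bounds}. Hence \(P\) acts trivially on \(V'\), and \(X=(V^H/P)\times(V'/H)\).

Let \(U\subset V^H\) be the locus where \(P\) acts freely. The map \(U\times(V'/H)\to X\) is \'etale, so \(Y\) pulls back to a crepant resolution \(Y'\) of \(U\times(V'/H)\). Apply Lemma~\ref{lem:lift} to the translations of the first factor of \(V^H\times(V'/H)\). The coordinate vector fields of \(V^H\) lift to \(Y'\), so \(Y'\to U\) is smooth. A general fiber is smooth, and is proper and birational over \(V'/H\). It is crepant by adjunction.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:tame-factor}(a) fails without the normal \(p\)-complement. Let \(m>1\) divide \(p-1\), put \(n=p-1+m\), and let \(V=V_2^{\oplus n}\) with \(\sigma y_i=y_i+x_i\). Let \(\mu_m\) scale the \(x_i\) and fix the \(y_i\), and put \(G=P\rtimes\mu_m\). The smooth model of \(V/P\) in \cite[Section~3]{FL26} has charts with coordinates
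\[
  x_i,\qquad x_j/x_i,\qquad y_j-(x_j/x_i)y_i,\qquad y_i^p-x_i^{p-1}y_i\qquad(j\ne i),
\]
and discrepancy \(n-p=m-1\) along \(x_i=0\). The group \(\mu_m\) moves only the first coordinate. So the quotient of this model by \(\mu_m\) is a crepant resolution of \(V/G\), although \(V/P\) has none.

Noncyclic \(p\)-groups also give examples. For \(q=p^r\), let the additive group \(\F_q\) act on \(k^{2q}\) by \(y_i\mapsto y_i+ax_i\). The same charts, with last coordinate \(y_i^q-x_i^{q-1}y_i\), form a crepant resolution.
\end{remark}

\section{Euler characteristics}\label{sec:euler}

We use Yasuda's mass formula \cite[Proposition~8.5]{Yas17}, as in \cite{Fan24}. Let \(G\subset\GL_N(\F_q)\) have no pseudo-reflections, and let \(Y\) be a crepant resolution of \(\mathbb A^N/G\) over \(\F_q\). Let \(\mathcal G\) be the absolute Galois group of \(K=\F_q((t))\). Then
\begin{equation}\label{eq:mass}
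  \#Y(\F_q)=\frac1{|G|}\sum_{\rho\colon\mathcal G\to G}q^{N-\bv(\rho)},
\end{equation}
where \(\rho\) runs over continuous homomorphisms. To define \(\bv(\rho)\), let \(L/\overline\F_q((t))\) be the extension cut out by the restriction of \(\rho\) to inertia. The equivariant linear maps \(V^*\to\cO_L\) form a free \(\overline\F_q[[t]]\)-module of rank \(N\), and \(\bv(\rho)\) is the order of the determinant of a basis. Varieties in \cite{Yas17} are quasi-projective. However, the equality of \(\#Y(\F_q)\) with the stringy point count of the quotient uses only Weil's volume formula and the valuative criterion, so properness suffices.

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
By spreading out and specializing, we may assume that \(V\) and \(Y\) are defined over a finite field \(\F_q\). A general specialization preserves the hypotheses, \(D_V\), and \(\chi(Y)\). Enlarge the field so that \(q\equiv1\) modulo \(|G|/p\). We split \eqref{eq:mass} into its tame and wild parts.

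A tame \(\rho\) is given by the images \((\tau,\phi)\) of a generator of tame inertia and of a Frobenius element. Here \(\tau\) has order prime to \(p\), and \(\phi\) commutes with \(\tau\) because \(\tau^q=\tau\). The number \(\bv(\rho)=\bv(\tau)\) depends only on the conjugacy class of \(\tau\). So the tame part is
\begin{equation}\label{eq:tame-part}
  \sum_{[\tau]}q^{N-\bv(\tau)},
\end{equation}
summed over the classes of elements of order prime to \(p\). By Brauer's theorem there are \(\ell(G)\) terms.

If \(\rho\) is wild, it maps wild inertia onto a conjugate of \(P\), and its image normalizes this conjugate. Hence the wild part does not change when \(G\) is replaced by \(N_G(P)\). Write \(N_G(P)=P\rtimes H\) by the Schur--Zassenhaus theorem. A homomorphism to this group consists of \(\bar\rho\colon\mathcal G\to H\), given by a commuting pair \((\tau,\phi)\) in \(H\), and a cocycle in \(Z^1(\mathcal G,P)\). Here \(\mathcal G\) acts on \(P\simeq\F_p\) through \(\bar\rho\).

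We first count the cocycles for a fixed \(\bar\rho\). By Artin--Schreier theory,
\[
  H^1(\mathcal G,P)\simeq K\beta/\wp(K\beta),\qquad\wp(z)=z^p-z,
\]
where \(\beta\ne0\) is an eigenvector of \(\mathcal G\) that trivializes the character of \(P\). We have \(\beta^{p-1}\in K\), and \(\ord\beta\) modulo \(\Z\) depends only on \(\tau\). A pole order in \(p\Z_{(p)}\) can be lowered by subtracting an element of \(\wp(K\beta)\), and the other pole orders cannot. So the minimal pole orders of ramified classes form the set
\[
  \{j_1<j_2<\cdots\}
  =\{j>0:j\in-\ord\beta+\Z,\ j\notin p\Z_{(p)}\}.
\]
It satisfies \(j_{n+p-1}=j_n+p\). There are \(|H^0(\mathcal G,P)|\) unramified classes, and each \(j_n\) allows one more coefficient in \(\F_q\). Every class contains \(p/|H^0(\mathcal G,P)|\) cocycles. Hence exactly \(p(q^n-q^{n-1})\) cocycles have minimal pole order \(j_n\).

We next compute \(\bv\) for a cocycle with minimal pole order \(j\); compare \cite{TaY26}. The inertia image is \(P\rtimes\langle\tau\rangle\). We have \(L=L^P(\theta)\), where \(\sigma\theta=\theta+1\), \(\ord\theta=-j/p\), and \(\theta\) is an eigenvector of \(\tau\). Put
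\[
  \partial=\sum_{l=1}^{p-1}(-1)^{l-1}\delta^l/l.
\]
This operator acts as \(d/d\theta\) on polynomials in \(\theta\) of degree less than \(p\), and \(\tau\partial\tau^{-1}\) is a scalar multiple of \(\partial\). So \(V^*\) has a basis \(\partial^ru_i\), \(0\le r<d_i\), of eigenvectors of \(\tau\), with \(\partial^{d_i}u_i=0\). An equivariant map \(\xi\colon V^*\to L\) is determined by
\[
  \xi(u_i)=\sum_{r<d_i}c_{i,r}\frac{\theta^r}{r!},
\]
where each \(c_{i,r}\in L^P\) lies in a prescribed eigenspace of \(\tau\). This eigenspace is a line over \(\overline\F_q((t))\). Its orders form a coset \(a_{i,r}+\Z\) that depends only on \(\tau\). The map \(\xi\) is integral if and only if \(\ord c_{i,r}\ge rj/p\) for all \(i,r\). The matrix that expresses the \(\xi(\partial^ru_i)\) in terms of the \(c_{i,r}\) is unipotent. Therefore
\[
  \bv(\rho)=\bv(\tau,j):=\sum_{i,r}\min\Bigl\{m\in a_{i,r}+\Z:m\ge\frac{rj}{p}\Bigr\}.
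\]
In particular, \(\bv(\tau,j+p)=\bv(\tau,j)+D_V\).

The wild part of \eqref{eq:mass} is thus
\[
  \sum_{\tau\in H}\frac{|C_H(\tau)|}{|H|}\sum_{n\ge1}(1-q^{-1})\,q^{N+n-\bv(\tau,j_n)}.
\]
Replacing \(n\) by \(n+p-1\) multiplies a term by \(q^{p-1-D_V}\). The sum is finite, so \(D_V\ge p\), and it equals
\begin{equation}\label{eq:wild-part}
  \frac{1-q^{-1}}{1-q^{p-1-D_V}}
  \sum_{\tau\in H}\frac{|C_H(\tau)|}{|H|}\sum_{n=1}^{p-1}q^{N+n-\bv(\tau,j_n)}.
\end{equation}

Let \(\Phi(q)\) be the sum of \eqref{eq:tame-part} and \eqref{eq:wild-part}. The exponents do not change when \(\F_q\) is enlarged, so \(\#Y(\F_{q^s})=\Phi(q^s)\) for every integer \(s\ge1\). By the trace formula, this number is \(\sum_i\pm\alpha_i^s\), where the \(\alpha_i\) are the Frobenius eigenvalues, viewed in \(\mathbb C^\times\). Clear the denominator in \eqref{eq:wild-part}. The functions \(s\mapsto\alpha^s\) are linearly independent, so we get an identity in the group ring \(\Q[\mathbb C^\times]\). Applying \([\alpha]\mapsto|\alpha|^s\) to it gives \(\sum_i\pm|\alpha_i|^s=\Phi(q^s)\) for all real \(s>0\). Letting \(s\to0\), we find
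\[
  \chi(Y)=\ell(G)+\frac{p-1}{D_V-p+1}\sum_{\tau\in H}\frac{|C_H(\tau)|}{|H|}.
\]
The last sum is the number of conjugacy classes of \(H\), which is \(\ell(H)=\ell(N_G(P))\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fan}]
Since \(\Ind_k(G)\) is finite, \(P\) is cyclic by Higman's theorem \cite{Hig54}. If \(P=1\), only \eqref{eq:tame-part} contributes to the mass formula, and \(\chi(Y)=\ell(G)=\#\Ind_k(G)\).

Let \(P\ne1\). Types (i) and (iv) contain pseudo-reflections, so Theorem~\ref{thm:main} gives \(|P|=p\) and \(D_V=p\). By Theorem~\ref{thm:euler},
\[
  \chi(Y)=\ell(G)+(p-1)\,\ell\bigl(N_G(P)\bigr).
\]
For a group with a Sylow subgroup of order \(p\), the right-hand side equals \(\#\Ind_k(G)\) by the Green correspondence \cite[Corollary~11.6.5]{Web16}.
\end{proof}

\end{document}
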